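\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cRHom}{R\mathcal{H}om}

\title{Derived equivalences of minimal models of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Fourier--Mukai duality of K3 surfaces extends across degenerate fibres, in every residue characteristic. Let $X$ be a regular, relatively Calabi--Yau model of a K3 surface over a Dedekind scheme with generic characteristic zero and perfect residue fields. Suppose that $X$ is projective, or that the base is a henselian trait and only the closed fibre is projective. Then every Fourier--Mukai partner of the generic fibre has a regular, relatively Calabi--Yau model which is derived equivalent to $X$.

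No condition is imposed on the singularities or multiplicities of the closed fibres. We also allow a sheaf of orders on $X$, which covers Brauer classes ramified along a degenerate fibre.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $S$ be a connected Dedekind scheme whose function field $K$ has characteristic zero and whose residue fields are perfect. By a \emph{minimal model} over $S$ we mean a regular algebraic space $X$, proper and flat over $S$, such that $X_K$ is a K3 surface and $\omega_{X/S}$ is trivial locally over $S$. We work under one of two hypotheses:
\begin{itemize}
\item[(P)] $X$ is projective over $S$;
\item[(L)] $S$ is the spectrum of a henselian discrete valuation ring, and the closed fibre $X_0$ is projective.
\end{itemize}

\begin{mainthm}
Let $X$ be a minimal model satisfying \textup{(P)} or \textup{(L)}, and let $Y_K$ be a K3 surface which is derived equivalent to $X_K$ over $K$. Then $Y_K$ is the generic fibre of a minimal model $Y$, and there is a coherent sheaf on $X\times_SY$, flat over $Y$, which induces an equivalence
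\[
D^b(Y)\xrightarrow{\ \sim\ }D^b(X).
\]
\end{mainthm}

We comment on the scope of the statement.
\begin{itemize}
\item The closed fibres may be reducible or non-reduced, no residue characteristic is excluded, and no extension of $K$ is made.
\item Hypothesis (L) is designed for Kulikov models. These are obtained by simultaneously resolving the rational double points in the closed fibre of a projective model \cite[Section 4]{Mau}. They have a projective closed fibre, but they need not be schemes, even in the case of good reduction \cite{LM}.
\item The theorem produces some equivalence of models. We do not prove that a prescribed equivalence of generic fibres extends, nor that $Y_0$ has normal crossings whenever $X_0$ does.
\end{itemize}

The theorem has the following consequences.

\begin{cor}\label{cor:fibres}
For every closed point $s\in S$ there is an equivalence $\Perf(Y_s)\simeq\Perf(X_s)$. The fibres $X_s$ and $Y_s$ have the same number of geometric irreducible components.
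\end{cor}

\begin{cor}\label{cor:threefolds}
Let $X$ and $X'$ be minimal models, projective over a smooth complex curve $C$. If their generic fibres are derived equivalent over $\mathbb C(C)$, then there is a $C$-linear equivalence $D^b(X)\simeq D^b(X')$.
\end{cor}

In particular, projective Kulikov models of derived equivalent K3 surfaces over $\mathbb C(C)$ are derived equivalent, whether the degenerate fibres are of type II or of type III.

\subsection{Fourier--Mukai transforms for K3 fibrations}
By Mukai \cite{Muk} and Orlov \cite{Orl}, the Fourier--Mukai partners of a complex K3 surface are its two-dimensional fine moduli spaces of stable sheaves. Smooth families in positive and mixed characteristic were studied by Lieblich--Olsson \cite{LO} and Bragg--Yang \cite{BY}. Hassett--Tschinkel \cite{HT} investigated which reduction properties of a K3 surface over a local field are derived invariants.

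The closest earlier result is due to Bridgeland--Maciocia \cite{BMa}. For a smooth complex projective threefold with a relatively minimal K3 fibration, they show that a three-dimensional fine relative moduli space is smooth and derived equivalent to the threefold. Their theorem requires a global polarization for which no strictly semistable sheaves occur, on the degenerate fibres included. In that setting the Main Theorem amounts to supplying a suitable stability condition, and Corollary~\ref{cor:threefolds} may be familiar to experts. To our knowledge, the results in mixed characteristic, under hypothesis (L), and for ramified Brauer classes are new.

\subsection{Ramified Brauer classes}\label{subsec:ramified}
A non-fine moduli space of sheaves on a K3 surface carries a Brauer class \cite{Cal}. In a degeneration this class can be ramified along the closed fibre. We treat it by passing to an orbifold, following the use of root stacks in \cite{Lie2}.

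Let $C$ be a smooth affine complex curve, and let $t$ be a function on $C$ with a single, simple zero. Let $X$ be a minimal model, projective over $C$, whose fibre $X_0=\{t=0\}=\bigcup V_i$ is a reduced simple normal crossings divisor. Let $\alpha\in\Br(X\setminus X_0)$ be killed by $n$, and put $C_n=\{s^n=t\}$.

On the $n$-th root stack of $X$ along the divisors $V_i$, let $(L_i,x_i)$ be the tautological line bundles and sections. The function $t$ trivializes $(\bigotimes L_i)^n$. Let $\cX_n$ be the resulting $\mu_n$-torsor. It maps to $C_n$ by $s=\prod x_i$, and near a triple point it is modelled on $[\mathbb A^3/\mu_n^2]$.

\begin{thm}\label{thm:ramified}
The class $\alpha$ extends to $\cX_n$. Suppose that the generic fibre of $(\cX_n,\alpha)$ is derived equivalent over $\mathbb C(C_n)$ to an untwisted K3 surface. Then this surface has a minimal model $Y$ over $C_n$ with a $C_n$-linear equivalence $D^b(Y)\simeq D^b(\cX_n,\alpha)$.
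\end{thm}

The Main Theorem and Theorem~\ref{thm:ramified} are both cases of Theorem~\ref{thm:general}.

\subsection{Ingredients of the proof}
The argument has three steps.
\begin{enumerate}
\item The equivalence of generic fibres gives a class $v$ and an object $w$ with $\chi(w,v)=1$. We extend $w$ over $X$ and use $\chi(w,-)$ to break ties in Gieseker stability. This removes strictly semistable sheaves on all fibres at once (Lemma~\ref{lem:stable}). Refinements of this kind go back to twisted stability \cite{MW,Yo1} and to compactified Jacobians \cite{Est}.
\item Under (L) there may be no relatively ample line bundle. We define Hilbert polynomials on the generic fibre by specialization (Lemma~\ref{lem:poly}). Langton's method \cite{Lgt} then gives a proper moduli space (Proposition~\ref{prop:moduli}).
\item The method of \cite{BMa,BKR}, adapted to orders in \cite{VdB2}, studies a complex on the square of the moduli space over a ground field. In mixed characteristic there is no such field. We prove orthogonality by testing against the family of sheaves along a horizontal curve (Proposition~\ref{prop:orth}). Regularity then follows from the criterion of Bridgeland--Iyengar \cite{BI}.
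\end{enumerate}

\subsection{Notation and conventions}
Modules are coherent right modules, and $D^b(X,\cA)$ is the bounded derived category of $\cA$-modules. Equivalences over a field are given by Fourier--Mukai kernels defined over that field. A module on a fibre is \emph{pure} if all its non-zero subsheaves have two-dimensional support. We order $\mathbb Q^j$ lexicographically. Results over $\mathbb C$ are applied over $\overline K$ by the Lefschetz principle.

\section{Preliminaries}
This section fixes the class of models, defines Hilbert polynomials on their fibres, and states two results that we quote.

\subsection{Twisted minimal models}

\begin{defn}\label{def:model}
A \emph{twisted minimal model} is a pair $(X,\cA)$ with the following properties.
\begin{enumerate}
\item $X$ is an algebraic space, proper and flat over $S$, with Gorenstein fibres, and $X_K$ is a K3 surface.
\item $\cA$ is a coherent $\cO_X$-algebra, flat over $S$, and $\cA_K$ is an Azumaya algebra.
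\item $\cA$ has finite global dimension on affine \'etale charts of $X$.
\item Locally over $S$, there is an isomorphism of bimodules $\cRHom_X(\cA,\omega_{X/S})\cong\cA$.
\end{enumerate}
\end{defn}

If $X$ is a minimal model, then $(X,\cO_X)$ is a twisted minimal model. The conditions are preserved by passing to a strict henselization of $S$. By (3), every object of $D^b(X,\cA)$ is perfect.

Suppose that $S=\Spec R$ is local. By (4) and Grothendieck duality, there are functorial isomorphisms
\begin{equation}\label{eq:duality}
\RHom_R(\RHom(F,F'),R)\cong\RHom(F',F)[2].
\end{equation}
If $F$ or $F'$ is supported on the closed fibre, then all $\Ext$ groups between them have finite length. In that case \eqref{eq:duality} says that
\begin{equation}\label{eq:matlis}
\Ext^i(F,F')\text{ is Matlis dual to }\Ext^{3-i}(F',F).
\end{equation}

Until the end of Section~\ref{sec:equiv}, we fix a twisted minimal model $(X,\cA)$ such that $X$ satisfies (P) or (L).

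\subsection{Hilbert polynomials}
We attach a polynomial $P_E(m)$ to each coherent sheaf $E$ on a geometric fibre. Under (P), it is the Hilbert polynomial for a fixed relatively ample line bundle. Under (L), we fix an ample line bundle $A$ on $X_0$ and use $\chi(E\otimes A^m)$ on the closed fibre. The next lemma defines $P_E$ on the generic fibre.

\begin{lemma}\label{lem:poly}
Assume \textup{(L)}, with $S=\Spec R$, and write $\chi(A^m)=am^2+bm+\chi(\cO_{X_0})$. There is an ample $\mathbb Q$-divisor class $H$ on $X_K$ with the following property. For a sheaf $E$ on a geometric generic fibre, put
\[
P_E(m)=\rk(E)(am^2+bm)+(c_1(E)\cdot H)\,m+\chi(E).
\]
Then $P_E$ is locally constant in flat families over noetherian $S$-schemes.
\end{lemma}

\begin{proof}
Let $R'$ be a discrete valuation ring dominating $R$, with fraction field $K'$. For a sheaf $F$ on $X_{K'}$, let $\operatorname{sp}(F)$ be the Hilbert polynomial of the closed fibre of a flat extension of $F$. Two extensions differ by finitely many elementary modifications, so this is well defined. It is additive in $F$, and it is unchanged by extending $R'$. Its constant term is $\chi(F)$. If $F$ has dimension $d$, then $\operatorname{sp}(F)$ has degree $d$ and positive leading coefficient.

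For a line bundle $L$, the polynomial $\operatorname{sp}(L)-\operatorname{sp}(\cO)$ has degree at most one. Let $\delta(L)$ be its coefficient of $m$. On a smooth surface, the classes
\[
[F]-[\det F]-(\rk F-1)[\cO],\qquad [L\otimes L']-[L]-[L']+[\cO]
\]
are combinations of zero-dimensional sheaves. Hence $\delta$ is a homomorphism, and
\[
\operatorname{sp}(F)=\rk(F)(am^2+bm)+\delta(\det F)\,m+\chi(F).
\]

After extending $R'$, every line bundle on $X_{K'}$ is defined over a finite extension of $K$. Since $R$ is henselian, its valuation extends uniquely to that field. So $\delta$ is a Galois invariant homomorphism on $\operatorname{NS}(X_{\overline K})$ which does not depend on $R'$. It is therefore given by intersection with a Galois invariant rational class $H$.

For a curve $\Gamma$, the number $\Gamma\cdot H$ is the leading coefficient of $\operatorname{sp}(\cO_\Gamma(\Gamma))$, so it is positive. Thus $H$ is nef. If $H^2=0$, then a multiple of $H$ is effective by Riemann--Roch, which contradicts this positivity. So $H$ is ample.

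We have shown that $P_E$ is constant over $R'$. It is also constant over discrete valuation rings lying over a single point of $S$, and the lemma follows.
\end{proof}

\subsection{Two quoted results}

\begin{thm}\label{thm:nonempty}
Let $(Z,\alpha)$ be a twisted complex projective K3 surface, $H$ an ample class, and $G$ a rational numerical class of $\alpha$-twisted sheaves with positive rank. Let $v$ be a primitive class of positive rank with $\chi(v,v)=0$. Then there is a torsion-free $\alpha$-twisted sheaf $F$ of class $v$ such that
\[
\Bigl(\mu_H(F'),\frac{\chi(G,F')}{\rk F'}\Bigr)\leq\Bigl(\mu_H(F),\frac{\chi(G,F)}{\rk F}\Bigr)
\qquad\text{for all }0\neq F'\subset F.
\]
\end{thm}

For general $H$ this is due to Yoshioka \cite{Yo2}. For arbitrary $H$ and $G$, it is the non-emptiness of Bridgeland moduli spaces \cite[Section 6]{BM} at the large volume limit \cite[Section 14]{Br3}.

\begin{thm}[{\cite[Theorem 1.1]{BI}}]\label{thm:BI}
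Let $B$ be a noetherian local ring of dimension $3$ with residue field $k$. Let $Q$ be a complex of finite free $B$-modules in degrees $[-3,0]$, with cohomology of finite length and $H^0(Q)\cong k$. Then $B$ is regular and $Q$ is quasi-isomorphic to $k$.
\end{thm}

In dimension three, the ring $B$ is not required to contain a field.

\section{The moduli space of stable modules}
In this section we construct a proper fine moduli space over $S$ and identify a component of its generic fibre.

\subsection{A refinement of Gieseker stability}
Fix $w\in D^b(X,\cA)$ and a quadratic polynomial $P$ with positive leading coefficient. Let $E$ be a two-dimensional $\cA$-module on a geometric fibre, and write $P_E=a_2m^2+a_1m+a_0$. We set
\[
\phi(E)=(\phi_1,\phi_2,\phi_3)=\frac1{a_2}\bigl(a_1,\ a_0,\ \chi(w,E)\bigr).
\]
Here $\chi(w,E)$ is computed on the fibre. Since $w$ is perfect, it is an integer which is constant in flat families.

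Write $\phi_{\leq j}=(\phi_1,\dots,\phi_j)$. A pure module $E$ is \emph{$j$-semistable} if $\phi_{\leq j}(F)\leq\phi_{\leq j}(E)$ for all non-zero submodules $F$. Every pure module is $0$-semistable, and $2$-semistability is Gieseker semistability. We call $E$ \emph{stable} if it is $3$-semistable and satisfies
\[
P_E=P,\qquad \chi(w,E)=1.
\]
The following lemma justifies the name.

\begin{lemma}\label{lem:stable}
If $E$ is stable, then $\phi(F)<\phi(E)$ for every non-zero proper submodule $F$. Every non-zero map between stable modules on a geometric fibre is an isomorphism.
\end{lemma}

\begin{proof}
Suppose $\phi(F)=\phi(E)$. Then the integer $\chi(w,F)$ equals $a_2(F)/a_2(E)$, which lies in $(0,1]$. So the ratio is $1$, whence $P_F=P_E$ and $F=E$. The second assertion follows by applying the first to the kernel and the image of a map.
\end{proof}

Let $E$ be pure and $1\leq j\leq3$. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, the function $\phi_{\leq j}$ attains a maximum on the non-zero submodules of $E$. A sum of submodules attaining the maximum attains it too, so there is a largest one. We call it the \emph{$j$-destabilizer} $B$ of $E$. It is saturated, and every non-zero submodule $F$ of $E/B$ satisfies $\phi_{\leq j}(F)<\phi_{\leq j}(B)$.

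\subsection{Stable reduction}
We follow Langton's argument in the form given in \cite[Theorem 2.B.1]{HL}. We include the details because $X$ need not be projective.

\begin{prop}\label{prop:langton}
Let $R'$ be a complete discrete valuation ring over $S$, with fraction field $K'$ and algebraically closed residue field. A geometrically stable module $E_{K'}$ on $X_{K'}$ has an $R'$-flat extension whose closed fibre is stable.
\end{prop}

\begin{proof}
Let $\pi$ be a uniformizer, and write $E_0=E/\pi E$. There are three steps.

\emph{Step 1. An extension with pure closed fibre.}
The space $X_{R'}$ is Gorenstein. Choose a flat extension $E'$ of $E_{K'}$, and let $E''$ be its double dual as an $\cO$-module. This is an $\cA$-module containing $E'$. Being a dual, it has depth at least two at every point of codimension at least two. Hence $E''_0$ is pure. Put $E=E''\cap E_{K'}$. Then $E''/E$ is flat, so $E_0\subset E''_0$ is pure.

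\emph{Step 2. Elementary modifications.}
Suppose that some extension $E^0$ has a $(j-1)$-semistable closed fibre, but that none has a $j$-semistable closed fibre. Define $E^n$ inductively. Let $B^n\subset E^n_0$ be the $j$-destabilizer, put $G^n=E^n_0/B^n$, and let $E^{n+1}$ be the kernel of $E^n\to G^n$. Multiplication by $\pi$ gives an exact sequence
\[
0\to G^n\to E^{n+1}_0\to B^n\to0.
\]
Both $B^n$ and $G^n$ are pure and $(j-1)$-semistable, with the same $\phi_{\leq j-1}$ as $E_{K'}$. So the same holds for $E^{n+1}_0$, and the induction continues.

If $B^{n+1}\cap G^n\neq0$, the exact sequence gives $\phi_j(B^{n+1})<\phi_j(B^n)$. Otherwise $B^{n+1}$ injects into $B^n$, and $\phi_j(B^{n+1})\leq\phi_j(B^n)$. The numbers $\phi_j(B^n)$ exceed $\phi_j(E_{K'})$ and have bounded denominators, so they are eventually constant. From then on we have injections
\[
B^{n+1}\hookrightarrow B^n,\qquad G^n\hookrightarrow G^{n+1}
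\]
with isomorphic cokernels.

Eventually $a_2(B^n)$ is constant as well. Since $\phi_1(B^n)$ is constant, the cokernels are then zero-dimensional. The pure sheaves $G^n$ thus have a common double dual, so their ascending chain stabilizes. After renumbering, all the maps $G^n\to G^{n+1}$ are isomorphisms.

\emph{Step 3. A destabilizing quotient.}
By Step 2, multiplication by $\pi$ maps $E^i/E^{i+1}$ isomorphically onto $E^{i+1}/E^{i+2}$ for all $i$. Hence the filtration of $Q^n=E^0/E^n$ by the modules $E^i/E^n$ is the $\pi$-adic one, and $Q^n$ is flat over $R'/\pi^n$ with closed fibre $G^0$.

By Grothendieck's existence theorem for proper algebraic spaces, the $Q^n$ come from a flat quotient $Q$ of $E^0$. The kernel of $E_{K'}\to Q_{K'}$ has the same $\phi$ as $B^0$. This contradicts the stability of $E_{K'}$. Applying the argument for $j=1,2,3$ proves the proposition.
\end{proof}

\subsection{Construction of the moduli space}

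\begin{prop}\label{prop:moduli}
Stable modules have a fine moduli space $M$, which is an algebraic space proper over $S$.
\end{prop}

\begin{proof}
Flat families of coherent sheaves on $X/S$ form an algebraic stack locally of finite type \cite{Lie1}. The choice of an $\cA$-module structure is represented by a morphism of finite type.

We first show that stability is open. In a projective family, Gieseker semistability is open. A Gieseker semistable module with invariants $(P,1)$ is unstable exactly when it has a non-zero quotient with the same reduced Hilbert polynomial and with $\chi(w,-)\leq0$. This is a closed condition, by properness of Quot schemes. That settles (P).

Under (L), the same argument shows that stability is open over each of the two points of $S$, hence constructible. It is preserved by generization, because a flat limit of a torsion or destabilizing submodule is again one, by Lemma~\ref{lem:poly}. So it is open.

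Next we prove boundedness. Under (L) we treat the two fibres separately, so we may assume that there is an ample $\cO(1)$ and a surjection $\cO(-c)^{\oplus N}\to\cA$. Let $E$ be stable, and let $F\subset E$ be an $\cO$-submodule maximizing $\phi_1$. The $\cA$-module generated by $F$ is a quotient of $F(-c)^{\oplus N}$. Therefore $\phi_1(F)-2c\leq\phi_1(E)$. Pure sheaves with a fixed Hilbert polynomial and bounded maximal slope form a bounded family, also in mixed characteristic \cite[Theorem 4.4]{Lan}.

By Lemma~\ref{lem:stable}, stable modules are simple. Their stack is thus a $\mathbb G_m$-gerbe over an algebraic space $M$ of finite type over $S$. The determinant of $\RHom(w,-)$ is a line bundle of weight one, so the gerbe is trivial and there is a universal module.

Given two stable extensions of one module over a discrete valuation ring, a suitable multiple of the generic isomorphism extends and is non-zero on the closed fibre. It is then an isomorphism by Lemma~\ref{lem:stable}. Hence $M$ is separated, and it is proper by Proposition~\ref{prop:langton}.
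\end{proof}

\subsection{The generic fibre}
The next proposition is the argument of Mukai and Orlov, carried out over $K$ for our stability condition.

\begin{prop}\label{prop:generic}
Let $Y_K$ be a K3 surface with an equivalence $\Theta\colon D^b(Y_K)\to D^b(X_K,\cA_K)$. For suitable $w$ and $P$, there is an open and closed subspace $M_v\subset M_K$ which is isomorphic to $Y_K$, and whose universal module induces an equivalence $D^b(M_v)\simeq D^b(X_K,\cA_K)$.
\end{prop}

\begin{proof}
Let $v$ be the numerical class of $\Theta(\cO_y)$ for a geometric point $y$. It is Galois invariant.

\emph{Step 1. The choice of $w$ and $P$.}
The rank of $\Theta(u)$ is a non-zero multiple of the Mukai pairing of $u$ with a non-zero isotropic vector $p$, the preimage of the class of a point. If $\rk v=0$, then $p=(0,D,c)$ with $D^2=0$. By the Hodge index theorem, we have $D\cdot L\neq c$ either for $L=\cO$ or for an ample line bundle $L$ on $Y_K$.

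The ideal sheaf of the diagonal, twisted by this $L$, gives an autoequivalence of $D^b(Y_K)$ which sends the point class to $(1,L,L^2/2)$. Composing $\Theta$ with it, and with a shift if necessary, we may assume that $\rk v>0$.

Let $P=P_v$, and let $w\in D^b(X,\cA)$ be any extension of $\Theta(\cO_{Y_K})$. Then $\chi(w,v)=1$ and $\chi(v,v)=0$. In particular $v$ is primitive. Let $M_v\subset M_K$ be the locus of modules of class $v$.

\emph{Step 2. Non-emptiness.}
Over $\overline K$, write $\cA=\mathcal{E}nd(G_0)$ for a twisted vector bundle $G_0$, and identify $\cA$-modules with twisted sheaves. Then $\phi_1$ is an increasing affine function of the slope, and $\phi_2+\varepsilon\phi_3$ is a positive multiple of $\chi(G_0+\varepsilon w,-)/\rk$.

Slope semistable sheaves of class $v$ are bounded, and so are their saturated subsheaves of the same slope. These subsheaves therefore have finitely many classes. For $0<\varepsilon\ll1$, comparing these classes with $v$ by $\phi_2+\varepsilon\phi_3$ is the same as comparing them by $(\phi_2,\phi_3)$. Theorem~\ref{thm:nonempty} with $G=G_0+\varepsilon w$ now gives a stable module of class $v$.

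\emph{Step 3. The equivalence.}
As a moduli space of simple twisted sheaves on a K3 surface, $M_v$ is smooth of dimension two \cite{Muk,Yo2}. It is proper, so it is a projective surface.

For non-isomorphic $E,E'$ in $M_v(\overline K)$, Lemma~\ref{lem:stable} and Serre duality give $\Hom(E,E')=\Ext^2(E,E')=0$. Since $\chi(v,v)=0$, the group $\Ext^1(E,E')$ vanishes too. By the criterion of \cite{Br1}, in the twisted form of \cite{Cal}, the universal module induces an equivalence on each geometric connected component of $M_v$.

There is only one such component, since a module in a second one would be orthogonal to the whole category. So we have an equivalence over $K$, and $M_v$ is a K3 surface.

\emph{Step 4. The isomorphism with $Y_K$.}
The composite equivalence $D^b(Y_K)\simeq D^b(M_v)$ is defined over $K$ and preserves the point class. It induces a Hodge isometry $\psi$ of the second cohomology groups, whose $\ell$-adic realization is Galois equivariant. Changing its sign if necessary, we assume that $\psi$ preserves positive cones.

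Let $h$ be an ample class on $Y_K$. Then $\psi(h)$ is orthogonal to no $(-2)$-class, so there is a unique element $g$ of the Weyl group with $g\psi(h)$ ample. By uniqueness, $g$ commutes with the Galois action. By the Torelli theorem, $g\psi$ is induced by a unique isomorphism over $\overline K$. Its Galois conjugates induce the same map on cohomology, so it descends to $K$.
\end{proof}

\section{The derived equivalence}\label{sec:equiv}
We keep the notation of Proposition~\ref{prop:generic}. Let $Y\subset M$ be the schematic closure of $M_v$. It is proper and flat over $S$, with generic fibre $Y_K$. Let $\cE$ be the universal module on $X\times_SY$, and let $p$ and $q$ be the projections to $X$ and $Y$. The goal of this section is the following theorem.

\begin{thm}\label{thm:general}
The space $Y$ is a minimal model, and the functor
\[
\Phi\colon D^b(Y)\to D^b(X,\cA),\qquad \Phi(N)=Rp_*(\cE\otimes^Lq^*N),
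\]
is an equivalence.
\end{thm}

\subsection{Reduction to a strictly henselian base}
The functor $\Phi$ preserves boundedness because $\cE$ is flat over $Y$. Every $F\in D^b(X,\cA)$ is perfect, so
\[
\Psi(F)=\bigl(Rq_*\cRHom_{\cA}(p^*F,\cE)\bigr)^\vee
\]
is a perfect complex on $Y$. By the projection formula, $\Psi$ is left adjoint to $\Phi$.

The unit and the counit commute with flat base change on $S$. It is thus enough to prove Theorem~\ref{thm:general} over each strict henselization of $S$. From now on $S=\Spec R$, where $R$ is henselian with uniformizer $t$ and algebraically closed residue field $k$. For $y\in Y(k)$, we write $E_y=\Phi(\cO_y)$. This is a stable module on $X_0$, and distinct points give non-isomorphic modules.

\subsection{Orthogonality}

\begin{prop}\label{prop:orth}
For distinct points $y,z\in Y(k)$, we have $\RHom(E_y,E_z)=0$ in $D^b(X,\cA)$.
\end{prop}

\begin{proof}
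Since $Y$ is flat over $R$, there is a horizontal curve through $y$. Normalizing it, we obtain a morphism $\gamma\colon\Spec R'\to Y$ with closed point $y$, where $R'$ is a discrete valuation ring finite over $R$. Put $F=\Phi(\gamma_*\cO)$. This is an $\cA$-module flat over $R$. A uniformizer of $R'$ gives an exact sequence
\begin{equation}\label{eq:horizontal}
0\to F\to F\to E_y\to0,
\end{equation}
and $F/tF$ is an iterated extension of copies of $E_y$.

By Lemma~\ref{lem:stable}, there are no non-zero maps between $F/tF$ and $E_z$ in either direction. Since $t$ kills $E_z$ and is injective on $F$, we obtain
\begin{align*}
\Hom(F,E_z)&=\Hom(F/tF,E_z)=0,\\
\Hom(E_z,F)&=0,\\
\Ext^1(E_z,F)&=\Hom(E_z,F/tF)=0.
\end{align*}
By \eqref{eq:matlis}, the group $\Hom(\Psi(F),\cO_z[i])=\Ext^i(F,E_z)$ therefore vanishes for $i\neq1$. So the perfect complex $\Psi(F)$ is a shifted vector bundle near $z$.

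On the generic fibre $\Phi$ is an equivalence, so $\Psi(F)|_{Y_K}$ is supported at a single point. Every neighbourhood of $z$ meets $Y_K$ in a surface. The vector bundle must thus have rank zero. Hence $\RHom(F,E_z)=0$, and the proposition follows from \eqref{eq:horizontal}.
\end{proof}

\subsection{Regularity}
The next proposition adapts the Kodaira--Spencer argument of \cite{BKR}.

\begin{prop}\label{prop:regular}
The space $Y$ is regular, and the counit $\Psi\Phi(\cO_y)\to\cO_y$ is an isomorphism for every $y\in Y(k)$.
\end{prop}

\begin{proof}
Put $Q=\Psi(E_y)$. It vanishes on the generic fibre, so by Proposition~\ref{prop:orth} it is supported at $y$. By \eqref{eq:matlis}, the group $\Hom(Q,\cO_y[i])=\Ext^i(E_y,E_y)$ vanishes unless $0\leq i\leq3$. Let $B$ be the strictly henselian local ring of $Y$ at $y$, which has dimension three. Over $B$, the minimal free model of $Q$ lies in degrees $[-3,0]$. Since $\Hom(E_y,E_y)=k$, the module $H^0(Q)$ is cyclic.

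Suppose that $H^0(Q)\not\cong k$. Then the counit $Q\to\cO_y$ lifts to $\cO_T$ for a closed subscheme $T\subset Y$ of length two. By adjunction, the sequence
\[
0\to E_y\to\Phi(\cO_T)\to E_y\to0
\]
splits. So $t$ kills $\Phi(\cO_T)$. As this module is non-zero and flat over $T$, the element $t$ vanishes on $T$.

Thus $T\cong\Spec k[\epsilon]$ is a non-zero tangent vector to the closed fibre of $M$. The splitting says that the corresponding deformation of $E_y$ is trivial, which is impossible for a fine moduli space. Hence $H^0(Q)\cong k$.

Theorem~\ref{thm:BI} now shows that $B$ is regular and that $Q\cong\cO_y$. The counit is non-zero, so it is an isomorphism. Since $Y$ is proper over $R$, all its closed points lie in $Y(k)$, and $Y$ is regular.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Since $Y$ is regular, $\omega_{Y/R}$ is a line bundle. By \eqref{eq:duality} and Grothendieck duality on $Y$, the functor
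\[
\Psi'=\omega_{Y/R}\otimes\Psi(-)
\]
is right adjoint to $\Phi$.

Let $N\in D^b(Y)$ and $y\in Y(k)$. Applying $\RHom(\cO_y,-)$ to the unit $N\to\Psi'\Phi(N)$ gives the natural map
\[
\RHom(\cO_y,N)\to\RHom(\Phi(\cO_y),\Phi(N)).
\]
This is an isomorphism by Proposition~\ref{prop:regular}. So the cone of the unit has no closed point in its support, and it vanishes. Hence $\Phi$ is fully faithful.

The two adjoints have the same kernel $\mathcal K$. Therefore $D^b(X,\cA)$ is the orthogonal direct sum of $\mathcal K$ and the image of $\Phi$. Objects of $\mathcal K$ vanish on the generic fibre. The module $\cA$ is flat over $R$, so it has no non-zero summand in $\mathcal K$, and it lies in the image.

A simple $\cA$-module is indecomposable and receives a non-zero map from $\cA$. So it lies in the image as well. Every non-zero object admits a non-zero map to a shift of a simple module. Hence $\mathcal K=0$, and $\Phi$ is an equivalence.

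Finally, $\Psi$ and $\Psi'$ are both inverse to $\Phi$. Evaluating them on $\Phi(\cO_Y)$ gives $\omega_{Y/R}\cong\cO_Y$. So $Y$ is a minimal model. \qed

\medskip
The Main Theorem is the case $\cA=\cO_X$.

\section{Applications}
We deduce the remaining statements of the introduction. Two lemmas are postponed to Section~\ref{sec:aux}.

\subsection{Proof of Corollary~\ref{cor:fibres}}
We may assume that $S=\Spec R$ is local. Let $G$ be a generator of $\Perf(Y)$. Then $\Phi(G)$ generates $\Perf(X)$, and the two endomorphism dg-algebras are quasi-isomorphic over $R$. The restrictions of $G$ and $\Phi(G)$ generate $\Perf(Y_s)$ and $\Perf(X_s)$. By flatness, their endomorphism dg-algebras are obtained by applying $-\otimes_R^Lk(s)$. This proves the first assertion.

For the second, pass to the strict henselization. The functor $\Phi$ identifies the objects supported on the closed fibres and preserves the lengths of their $\Ext$ groups. The assertion follows from Lemma~\ref{lem:components}. \qed

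\subsection{Proof of Corollary~\ref{cor:threefolds}}
The Main Theorem gives a minimal model $Y$ of the generic fibre of $X'$, together with a $C$-linear equivalence $D^b(Y)\simeq D^b(X)$. By Lemma~\ref{lem:projective}, $Y$ is projective over $C$.

The smooth threefolds $Y$ and $X'$ are birational and relatively minimal over $C$. They are therefore connected by flops over $C$, and all the intermediate threefolds are smooth \cite{Kol}, \cite[Chapter 6]{KM}. Each flop induces a derived equivalence which is linear over the base of the flopping contraction \cite{Br2,VdB1}. \qed

\subsection{Proof of Theorem~\ref{thm:ramified}}
The root stack is smooth, with canonical bundle $\omega_X\otimes(\bigotimes L_i)^{n-1}$. The stack $\cX_n$ is \'etale over it, and $\bigotimes L_i$ is trivial on $\cX_n$. So $\cX_n$ is smooth, and its canonical bundle is trivial locally over $C_n$. Its coarse space is $X_n=X\times_CC_n$, which is projective and flat over $C_n$ with Gorenstein fibres.

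At the generic point of each divisor above $X_0$, the stack $\cX_n$ is a scheme, with ramification index $n$ over $X$. The residues of $\alpha$ are thus multiplied by $n$, and they vanish. By purity of the Brauer group, $\alpha$ extends to an $n$-torsion class on $\cX_n$.

A $\mu_n$-gerbe representing $\alpha$ is a smooth separated Deligne--Mumford stack with quasi-projective coarse space. It is a quotient stack by \cite[Theorem 4.4]{Kre}, so it has a generating vector bundle \cite{OS}. Let $V$ be the weight one summand of this bundle, and let $\cA$ be the push-forward of $\mathcal{E}nd(V)$ to $X_n$. Then $\cA$-modules are equivalent to $\alpha$-twisted sheaves on $\cX_n$.

The algebra $\cA$ is flat over $C_n$, and it is Azumaya on the generic fibre. It has finite global dimension because $\cX_n$ is smooth. By duality for the coarse moduli map, $\cRHom(\cA,\omega_{X_n/C_n})$ is the push-forward of $\mathcal{E}nd(V)\otimes\omega_{\cX_n/C_n}$. This bimodule is isomorphic to $\cA$ locally over $C_n$. So $(X_n,\cA)$ is a twisted minimal model satisfying (P), and Theorem~\ref{thm:general} applies. \qed

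\section{Two auxiliary results}\label{sec:aux}

\subsection{Projectivity of the moduli space}

\begin{lemma}\label{lem:projective}
Suppose that $S$ is a smooth complex curve, that \textup{(P)} holds, and that $\cA=\cO_X$. Then $M$ is projective over $S$.
\end{lemma}

\begin{proof}
Fix $m\gg0$ and put $N=P(m)$. Let $U$ be the scheme of Gieseker semistable sheaves $E$ with Hilbert polynomial $P$, together with a basis of $H^0(E(m))$ up to scalars. By \cite{Sim}, it has a good quotient $U\to\overline M$ by $\mathrm{SL}_N$, which is projective over $S$. Consider the equivariant line bundle on $U$ with fibres
\[
\det\RHom(w,E)^{\otimes N}\otimes\det H^0(E(m))^{-1}.
\]

A one-parameter subgroup which has a limit in $U$ at $E$ determines a filtration $F_\bullet$ of $E$ by subsheaves with the same reduced Hilbert polynomial as $E$. Every such filtration occurs. Up to a universal sign, the weight of the line bundle at the limit is
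\[
\sum_i\bigl(N\chi(w,F_i)-P_{F_i}(m)\bigr)
=N\sum_i\Bigl(\chi(w,F_i)-\frac{a_2(F_i)}{a_2(E)}\Bigr).
\]
The $i$-th term has the sign of $\phi_3(F_i)-\phi_3(E)$.

By the relative Hilbert--Mumford criterion \cite{GHH}, for this line bundle or its inverse, the stable and the semistable loci both consist of the stable modules in our sense. So $M$ is the corresponding quotient, which is projective over $\overline M$.
\end{proof}

\subsection{Counting the components of a fibre}

\begin{lemma}\label{lem:components}
Let $X$ be a minimal model over a discrete valuation ring with algebraically closed residue field, and let $c$ be the number of irreducible components of $X_0$. On the rational Grothendieck group $W$ of sheaves supported on $X_0$, the form
\[
\chi(F,F')=\sum_i(-1)^i\operatorname{length}\Ext^i_X(F,F')
\]
has rank $2c-2$.
\end{lemma}

\begin{proof}
By \eqref{eq:matlis}, the form is alternating. The group $W$ is spanned by the structure sheaves of the components $V_i$, of curves, and of points. The classes of points and of $\cO_{X_0}$ lie in the kernel. For a curve $\Gamma\subset X_0$, Riemann--Roch gives
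\[
\chi(F,\cO_\Gamma)=-\deg(\det F|_\Gamma).
\]
Hence, modulo points and $\cO_{X_0}$, the curves span an isotropic subspace of codimension at most $c-1$. It suffices to show that the pairing $V_i\cdot\Gamma$ has rank $c-1$.

Let $D$ be a rational combination of the $V_i$ which has degree zero on all curves. Subtracting a multiple of $X_0$, we may assume that $D$ is effective and that one of its coefficients vanishes. Suppose $D\neq0$. Since $X_0$ is connected, some component which is not contained in $D$ meets $D$. A curve in that component which meets $D$ properly has positive degree, a contradiction. So $D$ was a multiple of $X_0$, as required.
\end{proof}

\end{document}
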